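\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ti}{\mathbf{T}_{\to}}
\newcommand{\Ei}{\mathbf{E}_{\to}}
\newcommand{\Ri}{\mathbf{R}_{\to}}
\newcommand{\Tn}{\mathbf{T}_{\to\neg}}
\newcommand{\En}{\mathbf{E}_{\to\neg}}
\newcommand{\Tc}{\mathbf{T}_{\to\wedge}}
\newcommand{\Tp}{\mathbf{T}_{+}}
\newcommand{\Lg}{\mathbf{L}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\TwoExp}{\textup{2-EXPTIME}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\word}{\operatorname{word}}

\title{Ticket Entailment Has Doubly Exponential Complexity}
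\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decision procedures for substructural logics with contraction usually terminate by a well-quasi-order, which gives Ackermannian or worse bounds. Ticket entailment $\mathbf{T}$, where exchange is restricted too, is a notoriously difficult case. Its implicational fragment was proved decidable only after some fifty years, and the proofs give no primitive recursive bound and do not treat negation. We show that no well-quasi-order is needed: the implicational and the implication--negation systems of $\mathbf{T}$ are both $\TwoExp$-complete, and so are those of the logic of entailment $\mathbf{E}$. In particular, ticket entailment with negation is decidable.

To dispense with the order of assumptions, we introduce a calculus whose contexts are multisets and prove that it needs only products of at most four subformulas and negated subformulas. The result cannot be extended to the lattice connectives: together with implication, either conjunction alone or disjunction alone makes ticket entailment undecidable.
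\end{abstract}

\section{Introduction}

Substructural logics limit the ways in which assumptions may be discarded, reused or reordered. Among the oldest are the relevance logics of Anderson and Belnap~\cite{AB75}, which reject weakening and keep contraction. Their three main systems differ in how much exchange they permit: $\mathbf{R}$ permits all of it, $\mathbf{E}$ less, and ticket entailment $\mathbf{T}$ least. Contraction makes the decision problems hard, because it enlarges the goal during backward proof search.

With full exchange, the assumptions form a vector of natural numbers. Kripke~\cite{Kri59} used what amounts to Dickson's lemma to decide the implicational systems $\Ri$ and $\Ei$, and Belnap and Wallace~\cite{BW65} extended the argument to the implication--negation system $\En$. The same argument decides $\mathbf{FL_{ec}}$, which has lattice connectives, and Urquhart~\cite{Urq99} showed that its Ackermannian cost is unavoidable there. Elsewhere the well-quasi-order has overestimated the complexity. Schmitz~\cite{Sch16} proved that $\Ri$ is only $\TwoExp$-complete. Balasubramanian, Greati and Ramanayake~\cite{BGR26} recently proved that analytic hypersequent extensions of $\mathbf{FL_{ec}}$ stay Ackermannian, although their proof objects suggest a much larger ordering. Their paper is our starting point. We leave its hypersequent bounds as they are, and ask the same question of a logic whose proof objects are richer for a different reason.

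In ticket entailment the assumptions form a \emph{word}, and modus ponens shuffles two words together while identifying some of their letters. The logic goes back to Anderson~\cite{And60}, and the decidability of $\Ti$ remained open for about half a century. It was established by Padovani~\cite{Pad13}, using a Kruskal-type theorem, and by Bimb\'o and Dunn~\cite{BD13}, using Kripke's proof search. Neither proof supplies a primitive recursive bound, and Schmitz~\cite{Sch16} left the complexity as an open problem. To our knowledge the exact complexities of $\Ei$ and $\En$ were also unknown, as was the decidability of $\Tn$.

We prove that \emph{$\Ti$, $\Tn$, $\Ei$ and $\En$ are all $\TwoExp$-complete}. The main observation is that the word of assumptions need not be stored. It suffices to keep the latest assumption, the goal, and a multiset of formulas that the earlier assumptions must deliver. This leads to a calculus with multiset contexts. The calculus is not cut-free, but proofs in it can be confined to polynomially many formulas. Negation is the difficult part, since contraposition lets contraction act on goals and thereby creates unboundedly nested formulas. We move all such contractions to the root and show that the resulting trees can be processed with formulas of bounded depth.

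The lattice connectives behave very differently. Urquhart~\cite{Urq99} showed that the implication--conjunction system $\Tc$ has no primitive recursive decision procedure. We prove that \emph{$\Tc$ is undecidable}, and so is the implication--disjunction fragment of positive ticket entailment. Here the order of assumptions can be inspected, and it stores a perfect queue. The undecidability theorems of Urquhart~\cite{Urq84} and Knudstorp~\cite{Knu26} use larger languages. They also apply to $\mathbf{R}$, whose implication--conjunction fragment is decidable. The closest analogue of our result is the undecidability of the Full Lambek calculus with contraction and no exchange~\cite{CH16}.

Several of our tools are borrowed. The completeness proof uses orthogonality as in phase semantics~\cite{Gir87,Oka99}, together with Meyer's metavaluations~\cite{Mey71}. The passage between contraction and coverability in branching vector addition systems follows Schmitz~\cite{Sch16}, and the bounds for coverability are those of Demri et al.~\cite{DJLL13}. Allowing a bounded supply of non-subformulas is in the spirit of~\cite{CLR21}.

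\section{Preliminaries}

\subsection{Proof theory of entailment logics}

Until Section~\ref{sec:undec}, formulas are built from propositional variables using $\to$ and $\neg$. Implication associates to the right. Consider the following axiom schemas.
\[
\begin{array}{ll@{\qquad}ll}
\text{(I)} & A\to A & \text{(E)} & ((A\to A)\to B)\to B\\
\text{(B)} & (A\to B)\to(C\to A)\to C\to B & \text{(N1)} & (A\to\neg B)\to B\to\neg A\\
\text{(B$'$)} & (A\to B)\to(B\to C)\to A\to C & \text{(N2)} & \neg\neg A\to A\\
\text{(W)} & (A\to A\to B)\to A\to B & \text{(N3)} & (A\to\neg A)\to\neg A
\end{array}
\]
The only rule is modus ponens. In the language of $\to$, the logic $\Ti$ has the axioms (I), (B), (B$'$) and (W). Adding (E) gives $\Ei$, and adding $(A\to B\to C)\to B\to A\to C$ gives $\Ri$. Thus $\Ti\subseteq\Ei\subseteq\Ri$. The logics $\Tn$ and $\En$ extend $\Ti$ and $\Ei$ by negation and (N1)--(N3). The \emph{provability} problem asks whether a given formula is a theorem.

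For a list $u=D_1\cdots D_n$ of formulas, $u\to A$ abbreviates $D_1\to\cdots\to D_n\to A$. By (B), if $u\to A$ and $A\to B$ are theorems then so is $u\to B$. With (W) it follows that adjacent equal members of $u$ can be contracted. Provably equivalent formulas can replace one another in any context, by (B), (B$'$), (N1) and (N2).

The next fact underlies the merge calculi of~\cite{AB75}. A \emph{shuffle} of two lists is an interleaving that preserves the order of each.

\begin{lemma}[Merging]\label{lem:merge}
In any axiomatic extension of $\Ti$, if $u\to A\to B$ and $v\to B\to C$ are theorems, then so is $w\to A\to C$ for every shuffle $w$ of $u$ and $v$.
\end{lemma}
\begin{proof}
Call $(X,Y,Z)$ \emph{good} if $X\to Y\to Z$ and $Y\to X\to Z$ are theorems. By (B) and (B$'$), the triple $(A\to B,B\to C,A\to C)$ is good. If $(X,Y,Z)$ is good then so is $(D\to X,Y,D\to Z)$. Indeed, from $Y\to X\to Z$ we get $Y\to(D\to X)\to D\to Z$ using (B), and $(D\to X)\to Y\to D\to Z$ using (B$'$) twice.

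We show by induction on $w$ that, for every good triple, the theorems $u\to X$ and $v\to Y$ yield $w\to Z$. If $w$ is empty, use modus ponens. Otherwise, by symmetry, $w=w'D$ and $u=u'D$, where $w'$ is a shuffle of $u'$ and $v$. Apply the induction hypothesis (IH) to $(D\to X,Y,D\to Z)$.
\end{proof}

It will be enough to decide implications.

\begin{lemma}\label{lem:identity}
\leavevmode
\begin{enumerate}
\item If the variable $p$ occurs in $C$, then $(p\to p)\to C\to C$ is a theorem of $\Tn$.
\item In $\Tn$ and in $\En$, a formula $A$ is a theorem iff $(p\to p)\to A$ is a theorem for some variable $p$ of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Induct on $C$. The formula $C\to C$ provably implies each of $(D\to C)\to(D\to C)$, $(C\to D)\to(C\to D)$ and $\neg C\to\neg C$.

(2) From right to left, use modus ponens. Conversely, we find a suitable $p$ by induction on the proof of $A$. An axiom has the form $C\to D$. Then (B) gives $(C\to C)\to(C\to D)$, and (1) applies. If $A$ comes from $B$ and $B\to A$, compose $(p\to p)\to B$ with $B\to A$. Finally, if $p$ does not occur in $A$, substitute a variable of $A$ for it.
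\end{proof}

\subsection{Branching vector addition systems}

A \emph{BVASS} of dimension $d$ has a finite set $Q$ of states and a finite set of rules $(q\leftarrow q_1,\dots,q_m;\mathbf a)$, where $0\le m\le2$ and $\mathbf a\in\{-1,0,1\}^d$. A \emph{run} is a finite tree labelled by $Q\times\N^d$. At each node $(q,\mathbf x)$ with children $(q_1,\mathbf x_1),\dots,(q_m,\mathbf x_m)$, there must be a rule as above with $\mathbf x=\mathbf a+\sum_i\mathbf x_i$. The root label of a run is \emph{reachable}. A state $q$ is \emph{coverable} if $(q,\mathbf x)$ is reachable for some $\mathbf x$. We write $\mathbf e_i$ for the unit vectors.

\begin{theorem}[\cite{DJLL13}; see also~\cite{Sch16}]\label{thm:djll}
Coverability in BVASS is $\TwoExp$-hard.
\end{theorem}

By adding intermediate states, we may assume in this theorem that every rule has one of the forms
\begin{equation}\label{eq:normal}
(q\leftarrow\ ;\mathbf 0),\qquad(q\leftarrow\ ;\mathbf e_i),\qquad(q\leftarrow p;-\mathbf e_i),\qquad(q\leftarrow p,p';\mathbf 0).
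\end{equation}
We need the matching upper bound with an explicit dependence on $|Q|$, so we recall the argument of Rackoff~\cite{Rac78} as adapted in~\cite{DJLL13}.

\begin{lemma}\label{lem:rackoff}
Let $|Q|\ge2$ and $\ell=|Q|^{(d+2)!}$. Coverability is decidable in time polynomial in $|Q|(\ell+1)^d$.
\end{lemma}
\begin{proof}
Read a path of a run towards the root. Each step adds the vector of the rule and that of the sibling, if any, so it decreases each coordinate by at most $1$. A \emph{shortcut} deletes the steps between two nodes with the same state, along with the subtrees attached to them, and recomputes the later vectors in $\mathbb Z^d$.

Put $\ell_0=|Q|$ and $\ell_{k+1}=|Q|\ell_k^{k+1}+\ell_k\le\ell_k^{k+3}$, so that $\ell_d\le\ell$. We claim that a path which is nonnegative on a set $J$ of $k$ coordinates can be shortcut to at most $\ell_k$ nodes while remaining nonnegative on $J$. This is clear for $k=0$. For $k+1$, find the first node, if there is one, at which some $i\in J$ has value at least $\ell_k$. Before that node, shortcut between nodes that agree on the state and on $J$. This leaves at most $|Q|\ell_k^{k+1}$ nodes and changes no later value on $J$. From that node on, apply the IH to $J\setminus\{i\}$. Coordinate $i$ then drops by less than $\ell_k$, which proves the claim.

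Hence, in a smallest run covering $q$, every branch has at most $\ell$ nodes. Now saturate within $Q\times\{0,\dots,\ell\}^d$, truncating values to $\ell$ after each rule application. Every label so obtained is dominated by a reachable one. Conversely, take a node $(p,\mathbf x)$ at distance $h$ from the root of the smallest run. By induction from the leaves, saturation produces some $(p,\mathbf y)$ with $\mathbf y(i)\ge\min(\mathbf x(i),h)$ for all $i$. So it finds exactly the coverable states.
\end{proof}

\section{An analytic calculus for $\Tn$ and $\En$}\label{sec:calculus}

We first explain the idea informally. In natural deduction for $\mathbf T$, assumptions are numbered as they are made. One may apply $A\to B$ to $A$ only if the latest assumption behind $A\to B$ is no later than the latest one behind $A$. Now view a deduction from its latest open assumption. A maximal subdeduction that depends only on earlier assumptions serves as a major premise, and it can do so regardless of how those assumptions are ordered. We therefore record only the conclusions of these subdeductions, and we record them as a multiset.

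\subsection{The calculus and its soundness}

Fix $\Lg\in\{\Tn,\En\}$. Let $\Id=\varnothing$ if $\Lg=\Tn$, and let $\Id$ be the set of all $p\to p$ with $p$ a variable if $\Lg=\En$. Define the \emph{product}
\[
A\otimes B:=\neg(A\to\neg B).
\]
We identify $\neg\neg A$ with $A$, and $A\otimes B$ with $B\otimes A$. Both are provable equivalences. Then $A\to B=\neg(A\otimes\neg B)$, and (N1) and (N2) become instances of (I). The product is not assumed to be associative.

A \emph{sequent} has the form $\Gamma\rhd[A,B]$. Here the \emph{context} $\Gamma$ is a finite multiset of formulas, and $[A,B]$ is an unordered pair whose members may coincide. It says that $\Gamma$ makes $A$ and $B$ incompatible. We abbreviate $\Gamma\rhd[A,\neg B]$ by $\Gamma\rhd A\Rightarrow B$. The rules are in Figure~\ref{fig:calculus}.

\begin{figure}[ht]
\[
\frac{}{\rhd[A,\neg A]}\,(\mathrm{id})\qquad
\frac{}{\neg(A\otimes B)\rhd[A,B]}\,(\mathrm{hyp})\qquad
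\frac{\Gamma,D\rhd[A,B]}{\Gamma\rhd[D,A\otimes B]}\,(\mathrm{abs})
\]
\[
\frac{\Gamma\rhd[A,\neg C]\qquad\Delta\rhd[C,B]}{\Gamma,\Delta\rhd[A,B]}\,(\mathrm{cut})\qquad
\frac{\Gamma,D,D\rhd[A,B]}{\Gamma,D\rhd[A,B]}\,(\mathrm{c})
\]
\[
\frac{\Gamma\rhd[A,A\otimes B]}{\Gamma\rhd[A,B]}\,(\mathrm{rep})\qquad
\frac{\Gamma\rhd[A,B\otimes B]}{\Gamma\rhd[A,B]}\,(\mathrm{red})\qquad
\frac{\Gamma\rhd[A,I\otimes B]}{\Gamma\rhd[A,B]}\,(\mathrm{ent}),\ I\in\Id
\]
\caption{The calculus for $\Lg$. The rule (ent) has no instances when $\Lg=\Tn$.}
\label{fig:calculus}
\end{figure}

\begin{example}
By (hyp) and (cut) we derive $A\to B,\,B\to C\rhd A\Rightarrow C$. Two applications of (abs) give $\rhd(A\to B)\Rightarrow((B\to C)\to A\to C)$, which is (B$'$). Abstracting in the opposite order gives (B).
\end{example}

\begin{lemma}[Soundness]\label{lem:sound}
If $\Gamma\rhd A\Rightarrow B$ is derivable, then $u\to A\to B$ is a theorem of $\Lg$ for every ordering $u$ of $\Gamma$.
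\end{lemma}
\begin{proof}
Induct on the derivation. The rules (id) and (hyp) give instances of (I). For (abs), order the context of the premise so that $D$ is last. For (c), order it so that the two copies of $D$ are adjacent. The rule (cut) is Lemma~\ref{lem:merge}, because each ordering of $\Gamma,\Delta$ is a shuffle of an ordering of $\Gamma$ and one of $\Delta$. The rules (rep), (red) and (ent) follow from (W), (N3) and (E), respectively.
\end{proof}

\begin{definition}[$S$-derivations]
A finite nonempty set $S$ of formulas is \emph{adequate} if it is closed under $\neg$, contains $A$ and $B$ whenever it contains $A\otimes B$, and contains each $p\to p\in\Id$ with $p\in S$. Let $S^+$ consist of $S$ and all products of at most four members of $S$, with any bracketing and with repetitions allowed.

An \emph{$S$-derivation} is one in which all contexts are over $S$, all pairs are over $S^+$, and (id) is used only for $A\in S$. We write $\Gamma\vdash_S[A,B]$ if $\Gamma\rhd[A,B]$ has an $S$-derivation.
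\end{definition}

Our aim is to show that $S$-derivations suffice. Fix an adequate set $S$. Until the end of the proof of Theorem~\ref{thm:complete}, all contexts are over $S$.

\subsection{Trees and their key properties}

Read backwards, the last three rules create larger and larger products. We represent these products by trees.

A \emph{tree} is either a \emph{leaf} $A\in S$ or an unordered \emph{pair} $\pr{s,t}$ of trees. We also use trees with extra leaves $x,y,z$, called \emph{placeholders}. We write $t[s]$ for the result of replacing each $z$ in $t$ by $s$.

\begin{definition}[Expansion]
For pairs $t$ and $t'$, we write $t\sqsubseteq t'$ if $t'$ arises from $t$ by zero or more of the following steps.
\begin{itemize}
\item \emph{Repetition}: replace a subtree $\pr{s,s'}$, possibly the whole tree, by $\pr{s,\pr{s,s'}}$.
\item \emph{Doubling}: replace a proper subtree $s$ by $\pr{s,s}$.
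\item \emph{Insertion}: replace a proper subtree $s$ by $\pr{I,s}$, where $I\in\Id\cap S$.
\end{itemize}
\end{definition}

The relation $\sqsubseteq$ is preserved by substitution for placeholders, and $t\sqsubseteq t'$ implies $\pr{s,t}\sqsubseteq\pr{s,t'}$. No step inspects a leaf. So we may replace chosen leaves of $t$ by placeholders, perform the same steps, and substitute the leaves back at the end.

We say that $\Gamma'$ \emph{contracts to} $\Gamma$ if $\Gamma$ is a submultiset of $\Gamma'$ with the same support.

\begin{definition}[Realization]\label{def:real}
We define $\Gamma\Vdash t$ for a pair $t$, and $\Gamma\Vdash s:F$ for a tree $s$ and $F\in S$, by simultaneous recursion.
\begin{itemize}
\item $\Gamma\Vdash s:F$ iff either $s$ is the leaf $F$ and $\Gamma$ is empty, or $s$ is a pair and $\Gamma,\neg F\Vdash s$.
\item $\Gamma\Vdash\pr{s_1,s_2}$ iff there are $F_1,F_2\in S$ and contexts $\Gamma_0,\Gamma_1,\Gamma_2$, whose sum contracts to $\Gamma$, such that
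\[
\Gamma_0\vdash_S[F_1,F_2],\qquad\Gamma_1\Vdash s_1:F_1,\qquad\Gamma_2\Vdash s_2:F_2 .
\]
We call $\Gamma_0\rhd[F_1,F_2]$ the \emph{root sequent}.
\end{itemize}
Finally, $\Gamma\models t$ means that $\Gamma\Vdash t'$ for some $t'\sqsupseteq t$.
\end{definition}

Both $\Gamma\Vdash t$ and $\Gamma\models t$ are preserved by contracting $\Gamma$. With witnesses as in the second clause, two cuts followed by contractions show that
\begin{equation}\label{eq:twocuts}
\text{if }\Gamma_i\vdash_S[\neg F_i,U_i]\text{ for }i=1,2,\text{ then }\Gamma\vdash_S[U_1,U_2].
\end{equation}

We first show that an arbitrarily large expansion of $\pr{A,B}$ can be processed within $S^+$. Fix $A,B\in S$ and put $K=A\otimes B$. A \emph{pattern} is a tree whose leaves are $x$, $y$ or members of $\Id\cap S$. It is \emph{pure} if exactly one of $x$ and $y$ occurs in it, and \emph{mixed} if both do. It is \emph{anchored} if it has a subtree $\pr{s,s'}$ with $s$ pure and $s'$ mixed. We write $\bar s$ for the pattern $s$ with $x,y$ replaced by $A,B$.

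\begin{lemma}\label{lem:pattern}
Let $s$ be a pattern.
\begin{enumerate}
\item If $\Gamma\Vdash\bar s:F$, then $\Gamma\vdash_S[\neg F,U]$. Here $U$ is $A$, $B$ or $K$ when the set of placeholders of $s$ is $\{x\}$, $\{y\}$ or $\{x,y\}$, respectively, and $U$ is some member of $\Id\cap S$ when that set is empty.
\item If $s=\pr{s_1,s_2}$ is anchored, each $s_i$ contains a placeholder, and $\Gamma\Vdash\bar s$, then $\Gamma\vdash_S[U,K]$ for some $U\in\{A,B\}$.
\item If $s$ is anchored and $\Gamma\Vdash\bar s:F$, then $\Gamma\vdash_S[\neg F,U\otimes K]$ for some $U\in\{A,B\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Induct on $s$. For a leaf, use (id). For $s=\pr{s_1,s_2}$, the IH and~\eqref{eq:twocuts} give $\Gamma,\neg F\vdash_S[U_1,U_2]$, where $U_i$ is the formula supplied for $s_i$. There are three cases.
\begin{itemize}
\item Some $s_i$ has no placeholder. Apply (abs) and (ent).
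\item The $s_i$ have the same nonempty set of placeholders. Apply (abs) and (red).
\item Otherwise $[U_1,U_2]$ is $[A,B]$, $[A,K]$ or $[B,K]$. The last two give $[A,B]$ by (rep). Then (abs) gives $\Gamma\vdash_S[\neg F,K]$.
\end{itemize}

We prove (2) and (3) by simultaneous induction on $s$, in this order for each $s$.

(2) If one $s_i$ is pure then the other is mixed, since $s$ is anchored. The claim follows from (1) and~\eqref{eq:twocuts}. Otherwise both are mixed and one of them, say $s_2$, is anchored. Use (1) for $s_1$ and (3) for $s_2$. Then~\eqref{eq:twocuts} gives $\Gamma\vdash_S[K,U\otimes K]$, and (rep) gives $\Gamma\vdash_S[K,U]$.

(3) Write $s=\pr{s_1,s_2}$, so that $\Gamma,\neg F\Vdash\bar s$. If both $s_i$ contain a placeholder, apply (2) and (abs). Otherwise one of them has no placeholder and the other is anchored. By (1), the IH and~\eqref{eq:twocuts}, we have $\Gamma,\neg F\vdash_S[I,U\otimes K]$ for some $I\in\Id\cap S$. Apply (abs) and (ent).

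The largest products used are $K\otimes K$ and $I\otimes(U\otimes K)$, which lie in $S^+$.
\end{proof}

\begin{lemma}[Collapse]\label{lem:collapse}
For $A,B\in S$, we have $\Gamma\models\pr{A,B}$ iff $\Gamma\vdash_S[A,B]$.
\end{lemma}
\begin{proof}
From right to left, use $\Gamma\rhd[A,B]$ as the root sequent. Conversely, suppose that $\Gamma\Vdash\bar t$, where $\pr{x,y}\sqsubseteq t=\pr{t_1,t_2}$.

Each $t_i$ contains a placeholder. Moreover, either $t$ is anchored, or the sets of placeholders of $t_1$ and $t_2$ are $\{x\}$ and $\{y\}$. To see this, note that a step preserves the set of placeholders of the subtree it replaces, and retains a copy of that subtree. Hence every step preserves being anchored. The second alternative holds initially. It is preserved by all steps except repetition at the root, and that step produces an anchored tree.

In the second alternative, apply Lemma~\ref{lem:pattern}(1) and~\eqref{eq:twocuts}. If $t$ is anchored, apply Lemma~\ref{lem:pattern}(2) and (rep).
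\end{proof}

In the definition of $\models$, all expansion steps come first. The next lemma shows that this normal form is closed under cut. Both premises may have copied the cut formula, so we substitute twice, as in a classical cross-cut argument.

\begin{lemma}[Cut for trees]\label{lem:cut}
Let $C\in S$. If $\Gamma\models\pr{u,\neg C}$ and $\Delta\models\pr{C,v}$, then $\Gamma,\Delta\models\pr{u,v}$.
\end{lemma}
\begin{proof}
Choose $t\sqsupseteq\pr{u,z}$ and $t'\sqsupseteq\pr{z,v}$ such that $\Gamma\Vdash t[\neg C]$ and $\Delta\Vdash t'[C]$.

\emph{Stage one: we may assume that $t$ has no subtree $\pr{z,z}$.}
Call a tree \emph{trivial} if all its leaves are $z$. Obtain $t^\circ$ by replacing each maximal trivial subtree of $t$ by $z$. These subtrees are proper, because $t$ contains the leaves of $u$. For such a subtree $s$, a witness $\Sigma\Vdash s[\neg C]:F$ gives $\Sigma\vdash_S[\neg F,\neg C]$ by Lemma~\ref{lem:pattern}(1). Cutting this into the root sequent of the parent of $s$ replaces $F$ by $\neg C$. Doing so throughout shows that $\Gamma\Vdash t^\circ[\neg C]$.

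We also have $\pr{u,z}\sqsubseteq t^\circ$, by induction on the steps leading to $t$. A step on a nontrivial subtree $s$ becomes a step of the same kind on $s^\circ$. A repetition or doubling on a trivial subtree disappears. An insertion on a trivial subtree becomes the replacement of a leaf $z$ by $\pr{z,\pr{z,\dots\pr{I,z}\dots}}$, which is achieved by zero or more doublings and one insertion. So we may replace $t$ by $t^\circ$.

\emph{Stage two: if $r$ is a pair containing $z$, $\Sigma\Vdash r[C]$ and $\Theta\Vdash\pr{\neg C,s}$, then $\Sigma,\Theta\Vdash r[s]$.}
By definition there are $G\in S$ and contexts $\Theta_0,\Theta_1$, whose sum contracts to $\Theta$, with $\Theta_0\vdash_S[\neg C,G]$ and $\Theta_1\Vdash s:G$. Induct on $r=\pr{r_1,r_2}$, changing the witnesses for $\Sigma\Vdash r[C]$ as follows for each $i$.
\begin{itemize}
\item If $r_i=z$, then $F_i=C$. Cut the root sequent with $\Theta_0\rhd[\neg C,G]$, and use $\Theta_1\Vdash s:G$ as the new witness.
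\item If $r_i$ is a pair containing $z$, apply the IH to it.
\item If $r_i$ does not contain $z$, keep its witness.
\end{itemize}
Up to contraction this adds one or two copies of $\Theta$ to the context, and two copies contract to one.

\emph{Stage three: if $r$ is a pair containing $z$ but no subtree $\pr{z,z}$, and $\Sigma\Vdash r[\neg C]$, then $\Sigma,\Delta\models r[v]$.}
Induct on $r=\pr{r_1,r_2}$, with witnesses $\Sigma_i\Vdash r_i[\neg C]:F_i$. If $r_i$ is a pair containing $z$, the IH supplies $r_i'\sqsupseteq r_i[v]$ with $\Sigma_i,\Delta\Vdash r_i':F_i$. If $r_i$ does not contain $z$, put $r_i'=r_i$.

If neither $r_i$ is $z$, then $\Sigma,\Delta\Vdash\pr{r_1',r_2'}$, and this pair expands $r[v]$. Otherwise we may assume $r_1=z$ and $r_2\ne z$. Then $\Theta\Vdash\pr{\neg C,r_2'}$, where $\Theta$ is either $\Sigma$ or $\Sigma,\Delta$. Stage two applied to $\Delta\Vdash t'[C]$ gives $\Sigma,\Delta\Vdash t'[r_2']$, after contraction. This suffices, because
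\[
r[v]=\pr{v,r_2[v]}\sqsubseteq\pr{v,r_2'}\sqsubseteq t'[r_2'].
\]

Finally, stage three for $r=t$ gives $\Gamma,\Delta\models t[v]$, and $\pr{u,v}\sqsubseteq t[v]$.
\end{proof}

\subsection{Completeness}

\begin{theorem}[Analytic completeness]\label{thm:complete}
Let $S$ be adequate and let $A_0,B_0\in S$. Then $A_0\to B_0$ is a theorem of $\Lg$ iff $\vdash_S[A_0,\neg B_0]$.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:sound}. For the other, fix an axiomatic proof of $A_0\to B_0$. By substitution we may assume that all its variables are in $S$. We interpret every formula in these variables.

\emph{The interpretation.}
A \emph{point} is a pair $(\Gamma,u)$ consisting of a context and a tree. For points $a=(\Gamma,u)$ and $b=(\Delta,v)$ and a context $\Theta$, define
\[
a\perp b\iff\Gamma,\Delta\models\pr{u,v},\qquad
\Theta a=(\Theta+\Gamma,u),\qquad
a*b=(\Gamma+\Delta,\pr{u,v}).
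\]
The relation $\perp$ is symmetric, and $\Theta a\perp b$ iff $a\perp\Theta b$. Let $X^\perp$ be the set of points orthogonal to every member of $X$, and call $X$ \emph{closed} if $X=X^{\perp\perp}$. For closed $Y$ and arbitrary $X$,
\begin{equation}\label{eq:closure}
\Theta X\subseteq Y\quad\text{implies}\quad\Theta(X^{\perp\perp})\subseteq Y,
\end{equation}
since the hypothesis gives $\Theta(Y^\perp)\subseteq X^\perp$. For closed $X$ and $Y$, put
\[
H(X,Y)=\{\Theta\mid\Theta X\subseteq Y\},\qquad
X\to Y=\{(\Theta,D)\mid D\in S,\ \Theta+D\in H(X,Y)\}^{\perp\perp}.
\]
We call the points in the last braces the \emph{generators} of $X\to Y$. For $A\in S$, let $|A|=\{(\varnothing,\neg A)\}^\perp$. Define
\[
\sem p=|p|,\qquad\sem{\neg A}=\sem A^\perp,\qquad\sem{A\to B}=\sem A\to\sem B .
\]
This respects our identifications, because $H(X,Y)=H(Y^\perp,X^\perp)$.

\emph{Claim 1: $\sem A=|A|$ for every $A\in S$.}
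By (id), $(\varnothing,A)\in|A|$, so $|A|^\perp\subseteq|\neg A|$. The reverse inclusion is Lemma~\ref{lem:cut}. This handles negation, and also shows that $|A|=\{(\varnothing,A)\}^{\perp\perp}$. By~\eqref{eq:closure} and Lemma~\ref{lem:collapse}, for $A,B\in S$ we have
\begin{equation}\label{eq:hom}
\Theta\in H(|A|,|B|)\iff(\Theta,A)\in|B|\iff\Theta\vdash_S[A,\neg B].
\end{equation}
Now let $A\to B\in S$. By~\eqref{eq:hom} and (abs), every generator of $|A|\to|B|$ lies in $|A\to B|$. By~\eqref{eq:hom} and (hyp), the point $(\varnothing,A\to B)$ is a generator. Hence $|A|\to|B|=|A\to B|$, and the claim follows by induction.

\emph{Claim 2: for closed $X,Y$, if $a\in X$ and $b\in Y^\perp$, then $a*b\in(X\to Y)^\perp$.}
Write $a=(\Gamma,u)$ and $b=(\Delta,v)$, and let $(\Theta,D)$ be a generator. Then $\Theta,D,\Gamma,\Delta\Vdash t$ for some $t\sqsupseteq\pr{u,v}$. Taking $\rhd[D,\neg D]$ as root sequent, we get $\Theta,\Gamma,\Delta\Vdash\pr{D,t}$. Since $\pr{D,\pr{u,v}}\sqsubseteq\pr{D,t}$, this says that $(\Theta,D)\perp a*b$.

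\emph{Claim 3: for closed $X,Y,Z$,}
\begin{align}
H(X,Y)&\subseteq H(Z\to X,Z\to Y)\cap H(Y\to Z,X\to Z),\label{eq:B}\\
H(X,X\to Y)&\subseteq H(X,Y),\label{eq:W}\\
X\to X^\perp&\subseteq X^\perp,\label{eq:N}\\
X\to Y&\subseteq Y\quad\text{if }(\varnothing,I)\in X\text{ for some }I\in\Id\cap S.\label{eq:E}
\end{align}
If $\Theta\in H(X,Y)$, then $\Theta+H(Z,X)\subseteq H(Z,Y)$ and $\Theta+H(Y,Z)\subseteq H(X,Z)$. So $\Theta$ maps generators to generators, and~\eqref{eq:B} follows from~\eqref{eq:closure}. The other three inclusions use Claim~2.
\begin{itemize}
\item Let $\Theta\in H(X,X\to Y)$, $a\in X$ and $b\in Y^\perp$. Then $\Theta a\perp a*b$. By repetition and contraction, $\Theta a\perp b$.
\item Let $c\in X\to X^\perp$ and $a\in X$. Then $c\perp a*a$. By doubling and contraction, $c\perp a$.
\item Let $(\varnothing,I)\in X$, $c\in X\to Y$ and $b\in Y^\perp$. Then $c\perp(\varnothing,I)*b$. By insertion, $c\perp b$.
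\end{itemize}

\emph{Modus ponens.}
We handle this rule by a metavaluation. No variable \emph{holds}. The formula $\neg A$ holds iff $A$ does not. The formula $A\to B$ holds iff
\[
\text{(i) }\sem A\subseteq\sem B,\qquad\text{and}\qquad\text{(ii) if $A$ holds then $B$ holds.}
\]
This respects our identifications, and modus ponens preserves holding. Note that (i) says $\varnothing\in H(\sem A,\sem B)$. We check that all axioms hold.

This is immediate for (I), (N1) and (N2). For (B), (B$'$) and (W), condition (i) follows from~\eqref{eq:B} and~\eqref{eq:W}, because $X\to Y$ depends monotonically on the set $H(X,Y)$.

For condition (ii) of (B), assume that $A\to B$ holds. Then $\sem{C\to A}\subseteq\sem{C\to B}$ by~\eqref{eq:B}. If $C\to A$ also holds, then $C\to B$ holds by transitivity. So $(C\to A)\to C\to B$ holds. The argument for (B$'$) is the same.

For condition (ii) of (W), assume that $A\to A\to B$ holds. Then $\sem A\subseteq\sem B$ by~\eqref{eq:W}. If $A$ holds, then $A\to B$ holds and hence so does $B$. Thus $A\to B$ holds.

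For (N3), condition (i) is~\eqref{eq:N}. Condition (ii) is met because $A$ cannot hold when $A\to\neg A$ does. So every theorem of $\Tn$ holds.

Finally, let $\Lg=\En$ and consider (E). Pick a variable $p$ of $A$ and put $I=p\to p$. By Lemma~\ref{lem:identity}(1), the formula $I\to A\to A$ holds. With Claim~1 this gives $(\varnothing,I)\in\sem{A\to A}$. Now (i) follows from~\eqref{eq:E}, and (ii) follows because $A\to A$ holds.

We conclude that $A_0\to B_0$ holds. By Claim~1, $\varnothing\in H(|A_0|,|B_0|)$, and so $\vdash_S[A_0,\neg B_0]$ by~\eqref{eq:hom}.
\end{proof}

We also obtain the conservativity that we need for the implicational systems.

\begin{corollary}\label{cor:cons}
The negation-free theorems of $\Tn$ and $\En$ are exactly the theorems of $\Ti$ and $\Ei$, respectively.
\end{corollary}
\begin{proof}
Call a formula \emph{positive} if it is negation-free, and \emph{negative} if its negation is positive. No formula is both, and no product is positive. A variable is never a theorem, so a positive theorem has the form $A_0\to B_0$. In the least adequate set $S$ containing $A_0$ and $B_0$, every formula is positive or negative.

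By induction on $S$-derivations, every derived sequent is $\Gamma\rhd A\Rightarrow B$ with $\Gamma$, $A$ and $B$ positive. The point to check is that a negative product has exactly one positive and one negative factor. So (red) never applies, and (rep) and (ent) preserve the stated form. On such a derivation, the proof of Lemma~\ref{lem:sound} uses only negation-free instances of (I), (B), (B$'$), (W) and, for (ent), of (E).
\end{proof}

\section{Doubly exponential bounds for $\mathbf T$ and $\mathbf E$}

\subsection{Proof search procedure}

Following Schmitz~\cite{Sch16}, we eliminate (c) by recording the set $\Theta$ of formulas that will be abstracted nearer to the root. Surplus copies of these formulas are harmless.

For adequate $S$, the BVASS $\mathcal B_S$ has one coordinate for each member of $S$. Its states are the pairs $(\Theta,e)$, where $\Theta\subseteq S$ and $e$ is an unordered pair over $S^+$. Its rules mirror the instances allowed in $S$-derivations.
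\begin{itemize}
\item For (id), it has $((\Theta,[A,\neg A])\leftarrow\ ;\mathbf 0)$.
\item For (hyp), it has $((\Theta,[A,B])\leftarrow\ ;\mathbf e_D)$, provided that $D=\neg(A\otimes B)\in\Theta$.
\item For (abs), it has $((\Theta,[D,A\otimes B])\leftarrow(\Theta\cup\{D\},[A,B]);-\mathbf e_D)$.
\item For (cut), (rep), (red) and (ent), it changes the pairs as in Figure~\ref{fig:calculus}, keeps $\Theta$ fixed, and adds $\mathbf 0$.
\end{itemize}

\begin{lemma}\label{lem:bvass}
We have $\vdash_S e$ iff the state $(\varnothing,e)$ is coverable in $\mathcal B_S$.
\end{lemma}
\begin{proof}
Identify contexts with vectors. Suppose that $\Gamma\vdash_S e$ and that $\Theta$ contains the support of $\Gamma$. By induction on the derivation, skipping each use of (c), some $((\Theta,e),\mathbf x)$ with $\mathbf x\ge\Gamma$ is reachable.

Conversely, suppose that $((\Theta,e),\mathbf x)$ is reachable. We show by induction on the run that $\mathbf x|_\Theta\vdash_S e$, where $\mathbf x|_\Theta$ keeps only the coordinates in $\Theta$. Only (abs) needs comment. There the IH gives a context containing at least one copy of $D$. If $D\in\Theta$, apply (abs). If $D\notin\Theta$, first contract all copies of $D$ to one, and then apply (abs). Taking $\Theta=\varnothing$ proves the lemma.
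\end{proof}

\begin{theorem}\label{thm:upper}
Provability in each of $\Ti$, $\Tn$, $\Ei$ and $\En$ is decidable in time $2^{2^{O(n\log n)}}$, where $n$ is the length of the formula.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:cons} and Lemma~\ref{lem:identity}(2), it suffices to decide at most $n$ implications $A_0\to B_0$ of length $O(n)$ in $\Tn$ or $\En$. The least adequate set $S$ containing $A_0$ and $B_0$ has size $O(n)$, and $S^+$ has size $O(n^4)$. So $\mathcal B_S$ has dimension $O(n)$ and $2^{O(n)}$ states. Apply Theorem~\ref{thm:complete} and Lemmas~\ref{lem:bvass} and~\ref{lem:rackoff}.
\end{proof}

\subsection{Lower bound}

Schmitz~\cite{Sch16} reduced coverability to $\Ri$. The reduction below needs no exchange beyond that of $\Ti$.

\begin{theorem}\label{thm:lower}
Every set $\Lambda$ of implicational formulas with $\Ti\subseteq\Lambda\subseteq\Ri$ is $\TwoExp$-hard.
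\end{theorem}
\begin{proof}
Take a BVASS of dimension $d$ with rules as in~\eqref{eq:normal}, and a target state $f$. Regard its states as variables. Take further variables $o,c_1,\dots,c_d$, and put $C_i=o\to c_i$. Let $H_1,\dots,H_m$ list the formulas $o\to o\to o$ and $C_1,\dots,C_d$, together with the following formula for each rule:
\[
\begin{array}{ll@{\qquad}ll}
(q\leftarrow\ ;\mathbf 0): & o\to q, & (q\leftarrow p;-\mathbf e_i): & (C_i\to o\to p)\to q,\\
(q\leftarrow\ ;\mathbf e_i): & c_i\to q, & (q\leftarrow p,p';\mathbf 0): & p\to p'\to q.
\end{array}
\]
With $Z=f\to f$, the following formula is computable in polynomial time:
\[
\varphi=(H_1\to Z)\to H_1\to\cdots\to(H_m\to Z)\to H_m\to o\to f .
\]

\emph{If $f$ is coverable, then $\varphi\in\Ti$.}
Let $C^{\mathbf x}$ consist of $\mathbf x(i)$ copies of each $C_i$. We claim that, for every reachable $(q,\mathbf x)$, the calculus for $\Tn$ derives $\Theta,C^{\mathbf x}\rhd o\Rightarrow q$ for some multiset $\Theta$ over $\{H_1,\dots,H_m\}$. Induct on the run. The two leaf rules need only (hyp) and (cut).

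For a binary rule, suppose that $\Gamma\rhd o\Rightarrow p$ and $\Delta\rhd o\Rightarrow p'$ are derivable. Using (hyp), (cut) and (abs), we derive
\[
\Gamma,\ p\to p'\to q\ \rhd\ o\Rightarrow(p'\to q)
\qquad\text{and}\qquad
\Delta\ \rhd\ (p'\to q)\Rightarrow(o\to q).
\]
Now apply (cut) and (rep).

For a decrement, suppose that $\Gamma,C_i\rhd o\Rightarrow p$ is derivable. A cut with $o\to o\rhd o\Rightarrow o$ adds $o\to o$ to the context. Two applications of (abs) then give
\[
\Gamma\ \rhd\ (o\to o)\Rightarrow(C_i\to o\to p).
\]
Cut this with the instances of (hyp) for $o\to o\to o$ and for $(C_i\to o\to p)\to q$. This proves the claim.

Apply the claim to $f$, and contract so that each $H_j$ occurs at most once. Add $m$ copies of $Z$ by (hyp) and (cut). Order the context as $Z,H_1,\dots,Z,H_m$, omitting those $H_j$ that are absent, and apply Lemma~\ref{lem:sound}. By (B), the $j$th copy of $Z$ can be replaced by the two antecedents $H_j\to Z$ and $H_j$. Contracting adjacent copies of $H_j$ yields $\varphi$. By Corollary~\ref{cor:cons}, $\varphi\in\Ti$.

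\emph{If $f$ is not coverable, then $\varphi\notin\Ri$.}
Interpret formulas by downward closed subsets of $\N^d$, with $X\to Y=\{\mathbf x\mid\mathbf x+X\subseteq Y\}$. The value of each theorem of $\Ri$ contains $\mathbf 0$. For (W) this uses downward closure, and for the other axioms only the laws of addition. Interpret $o$ by $\{\mathbf 0\}$, $c_i$ by $\{\mathbf 0,\mathbf e_i\}$, and a state $q$ by the downward closure of the set of vectors reachable at $q$.

The value of every $H_j$ contains $\mathbf 0$. For example, $C_i\to o\to p$ denotes the set of those $\mathbf x$ for which $\mathbf x+\mathbf e_i$ lies in the value of $p$. Given the rule $(q\leftarrow p;-\mathbf e_i)$, each such $\mathbf x$ lies in the value of $q$. Since $f$ denotes $\varnothing$, both $Z$ and $H_j\to Z$ denote $\N^d$. Thus all antecedents of $\varphi$ contain $\mathbf 0$ while $f$ does not, so $\varphi$ does not contain $\mathbf 0$.
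\end{proof}

From Theorems~\ref{thm:upper} and~\ref{thm:lower} and Corollary~\ref{cor:cons}, we obtain:

\begin{theorem}[Main theorem I]
Provability in each of $\Ti$, $\Tn$, $\Ei$ and $\En$ is $\TwoExp$-complete.
\end{theorem}

\begin{corollary}
Inhabitation of simple types by terms over the combinators $\mathsf B,\mathsf B',\mathsf I,\mathsf W$ is $\TwoExp$-complete.
\end{corollary}

\section{Undecidability of $\mathbf T$ with a lattice connective}\label{sec:undec}

The logic $\Tc$ extends $\Ti$ by the adjunction rule (from $A$ and $B$ infer $A\wedge B$) and the axioms
\[
A\wedge B\to A,\qquad A\wedge B\to B,\qquad(A\to B)\wedge(A\to C)\to A\to B\wedge C .
\]
Positive ticket entailment $\Tp$ further has $A\to A\vee B$ and $B\to A\vee B$, the axiom $(A\to C)\wedge(B\to C)\to A\vee B\to C$, and distribution of $\wedge$ over $\vee$. Here $\wedge$ and $\vee$ bind more tightly than $\to$.

By induction on $u$, the theorems $u\to A$ and $u\to B$ of these logics yield $u\to A\wedge B$. So two proofs can be required to use the same word of assumptions. We let one of them operate a queue while the other checks where the new letter was placed.

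\subsection{Encoding queue machines}

A \emph{queue machine} has a finite set of states, a finite alphabet $\Sigma$, an initial configuration $(q_0,a_0)$ with $a_0\in\Sigma$, and finitely many transitions. A transition $(q,!a,q')$ takes $(q,w)$ to $(q',aw)$, and a transition $(q,?a,q')$ takes $(q,wa)$ to $(q',w)$. Let $R_q$ be the set of words reachable in state $q$. We consider only machines with the following property:
\begin{equation}\label{eq:queue}
\text{every $w\in R_q$ is nonempty, and does not begin with $a$ if there is a transition $(q,!a,q')$.}
\end{equation}
Reachability of a given configuration is undecidable for these machines. Indeed, take the usual simulation of a Turing machine that rotates the tape contents through a queue, enqueuing before dequeuing so that the queue never empties. Then tag successively enqueued letters with alternating bits.

Fix such a machine. Its \emph{labels} are its states, its transitions $\tau=(q,!a,q')$, and a symbol $r_a$ for each $a\in\Sigma$. Regard letters and labels as distinct variables. Take a further variable $z$, and write $\hat s=s\to z$ for each label $s$. The \emph{instructions} are the following formulas.
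\[
\begin{array}{lll}
\text{(Q1)} & a_0\to\hat q_0 & \\
\text{(Q2)} & a\to\hat r_a & \text{for }a\in\Sigma\\
\text{(Q3)} & \hat r_a\to b\to\hat r_a & \text{for }a,b\in\Sigma\\
\text{(Q4)} & a\to\hat q\to\hat\tau & \text{for }\tau=(q,!a,q')\\
\text{(Q5)} & \hat\tau\wedge\hat r_a\to\hat{q}' & \text{for }\tau=(q,!a,q')\\
\text{(Q6)} & (a\to\hat q)\to\hat{q}' & \text{for each transition }(q,?a,q')
\end{array}
\]
We package them in two ways.
\begin{itemize}
\item The list $\Pi_\wedge$ has a single member, the conjunction of $z\to z$ and all the instructions.
\item For $\Pi_\vee$, first replace $\hat\tau\wedge\hat r_a$ by the $\Tp$-equivalent formula $\tau\vee r_a\to z$. For each instruction $A\to B$, put $H=A\vee B\to B$, and list the two formulas $H\to z\to z$ and $H$, in this order.
\end{itemize}
Thus $\Pi_\wedge$ uses only $\to$ and $\wedge$, and $\Pi_\vee$ uses only $\to$ and $\vee$. We work in $\Tc$ when $\Pi=\Pi_\wedge$, and in $\Tp$ when $\Pi=\Pi_\vee$. In both cases each instruction is provably implied by some member of $\Pi$. Also $\Pi\to z\to z$ is a theorem, by Lemma~\ref{lem:merge} in the second case. By (B), so is $\Pi\to\hat s\to\hat s$ for every label $s$.

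\subsection{Correctness of the encoding}

We use the subscripted modus ponens of~\cite{AB75}. Given a list $u$ and a set $X$ of positions, let $u_X$ be the sublist at those positions.

\begin{lemma}\label{lem:app}
Let $X$ and $Y$ be nonempty, with $\max X\le\max Y$. If $u_X\to A\to B$ and $u_Y\to A$ are theorems, then so is $u_{X\cup Y}\to B$.
\end{lemma}
\begin{proof}
Write $u_Y=vD$. Apply Lemma~\ref{lem:merge} to $v\to D\to A$ and $u_X\to A\to B$, taking the shuffle $w$ that sorts by position. This gives $wD\to B$. The list $wD$ is $u_{X\cup Y}$ with each position in $X\cap Y$ doubled. Contract these adjacent copies.
\end{proof}

\begin{lemma}[Completeness]\label{lem:qcomplete}
If $w\in R_q$, then $\Pi w\to\hat q$ is a theorem.
\end{lemma}
\begin{proof}
Say that a nonempty word $w$ \emph{yields} $A$ if $\Pi w\to A$ is a theorem. Lemma~\ref{lem:app} has two consequences. First, if $w$ yields $A$ and $A\to B$ is an instruction, then $w$ yields $B$. Second, if $a\to\hat s$ is an instruction then $a$ yields $\hat s$; here $\Pi\to\hat s\to\hat s$ supplies the remaining members of $\Pi$. By (Q2) and (Q3), every word beginning with $a$ therefore yields $\hat r_a$.

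Now induct on the computation. By (Q1), $a_0$ yields $\hat q_0$.

Suppose that $w$ yields $\hat q$ and that $\tau=(q,!a,q')$. By (Q4), some member $H$ of $\Pi$ makes $H\to a\to\hat q\to\hat\tau$ a theorem. Apply Lemma~\ref{lem:app} in the list $\Pi aw$, with $X$ the positions of $H$ and $a$, and $Y$ the positions of $\Pi$ and $w$. This shows that $aw$ yields $\hat\tau$. It also yields $\hat r_a$, and hence their conjunction. By (Q5), it yields $\hat q'$.

Suppose that $wa\in R_q$ yields $\hat q$ and that $(q,?a,q')$ is a transition. Then $w$ is nonempty by~\eqref{eq:queue}, and it yields $a\to\hat q$. By (Q6), it yields $\hat q'$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:qsound}
Let $w\in\Sigma^*$. If $\Pi w\to\hat q$ is a theorem of $\Tp$, then $w\in R_q$.
\end{lemma}
\begin{proof}
We use Urquhart's semilattice semantics for ticket entailment~\cite{Urq72}. Worlds are finite sets of positive integers, with $\max\varnothing=0$. The connectives $\wedge$ and $\vee$ are evaluated classically at each world. The formula $A\to B$ is true at $X$ iff $B$ is true at $X\cup Y$ whenever $A$ is true at $Y$ and $\max X\le\max Y$. In particular, $A\to B$ is true at $\varnothing$ iff $B$ is true wherever $A$ is. Inspection of the axioms and rules shows that all theorems of $\Tp$ are true at $\varnothing$.

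Take a new symbol $\#$. Colour the positive integers by the letters, the labels and $\#$, using each colour infinitely often. Let $\word(X)$ list the colours of the members of $X$ in increasing order. Assign a language to each label:
\[
L_q=R_q\cup\#\Sigma^*,\qquad
L_{r_a}=a\Sigma^*\cup\#\Sigma^*,\qquad
L_{(q,!a,q')}=L_q\cup\{vav'\mid vv'\in L_q\}.
\]
Make each letter and each label true exactly at the singletons of its colour. Make $z$ true at $X$ iff $\word(X)=vs$ for some label $s$ and some $v\in L_s$. Then
\[
\hat s\text{ is true at }X\iff\word(X)\in L_s .
\]
For the forward direction, add a point of colour $s$ above $X$. For the converse, note that no member of $X$ has colour $s$.

\emph{Every instruction is true at $\varnothing$.}
This is immediate for (Q1) and (Q2). For (Q3), adding a point of colour $b$ that is at least $\max X$ either leaves the word unchanged or appends $b$. For (Q4), adding a point of colour $a$ either leaves the word unchanged or inserts one $a$.

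For (Q5), take a word in $L_\tau\cap L_{r_a}$. If it lies in $\#\Sigma^*$, then it lies in $L_{q'}$. Otherwise it begins with $a$ and contains no $\#$. So it is some $v\in R_q$, possibly with one $a$ inserted. By~\eqref{eq:queue} it must be $av$, which is in $R_{q'}$.

For (Q6), if $a\to\hat q$ is true at $X$ then $\word(X)a\in L_q$, and hence $\word(X)\in L_{q'}$.

\emph{Every member of $\Pi$ is true at $\varnothing$.}
This now follows for $\Pi_\wedge$, and for the members $H=A\vee B\to B$ of $\Pi_\vee$. For $H\to z\to z$, it suffices to show that $H$ is false at every $X\ne\varnothing$. This is the purpose of $\#$. Suppose that $H$ is true at such an $X$, and choose all new points above those already present.
\begin{itemize}
\item In (Q1), (Q2), (Q5) and (Q6), we have $B=\hat s$, where $s$ is a state or some $r_a$. A singleton of colour $\#$ satisfies $B$, so $\word(X)\#\in L_s$.
\item In (Q3), a singleton of colour $\#$ satisfies $A$. Adding it and then a point of colour $b$ gives $\word(X)\#b\in L_{r_a}$.
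\item In (Q4), adding points of colours $a$ and then $\#$ gives $\word(X)a\#\in L_\tau$.
\end{itemize}
Each case is impossible. The symbol $\#$ occurs only in first position in the words of $L_q$ and $L_{r_a}$, and only in first or second position in those of $L_\tau$.

It follows that $w\to\hat q$ is true at $\varnothing$. Apply it successively to singletons of increasing integers whose colours spell $w$. This gives $w\in L_q$. Since $w$ contains no $\#$, we conclude that $w\in R_q$.
\end{proof}

From Lemmas~\ref{lem:qcomplete} and~\ref{lem:qsound}, we obtain:

\begin{theorem}[Main theorem II]
Provability in $\Tc$ is undecidable. Provability in $\Tp$ is undecidable already for formulas built from $\to$ and $\wedge$, and already for formulas built from $\to$ and $\vee$.
\end{theorem}

\end{document}
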